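\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\DeclareMathOperator{\skel}{skeleton}
\DeclareMathOperator{\dirskel}{skeleton^*}
\DeclareMathOperator{\expansion}{expansion}
\DeclareMathOperator{\home}{home}

\title{Recognizing networks vulnerable to Braess's paradox\\
in near-linear time via SPQR trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directed network with origin $s$ and destination $t$ is \emph{vulnerable} to Braess's paradox if, for some demand and some latency functions, closing arcs shortens the travel time of selfish users. The vulnerable networks are known to be those in which the union of all simple $s$-$t$ paths is not series-parallel. This condition is difficult to test, because deciding whether a given arc lies on such a path is NP-complete. For $n$ vertices and $m$ arcs, the first polynomial algorithm took $O(nm^2)$ time, and the fastest known one takes $O(m^2)$ time.

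We give a deterministic algorithm that runs in $O(m\log n)$ time, which settles the complexity of the problem up to one logarithmic factor. It returns either a subdivided Wheatstone network, or the union of all simple $s$-$t$ paths together with its series-parallel decomposition.

Our series-parallel test uses the directed SPQR-tree skeletons that Sena et al.\ developed for bubbles in genome graphs, in which each acyclic piece cut off by two vertices acts as a single arc. The test cannot be applied to the input itself, since unusable arcs may hide all of its separators. Our main new ingredient removes this obstacle: in any network, we compute in $O(m\log n)$ time an acyclic subnetwork that has no forward detour.

The same tree decides in constant time whether a new arc between two usable vertices would make the network vulnerable. For arbitrary new arcs, we show that such queries are at least as hard as triangle detection.
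\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

When every traveler takes a route that is fastest given the choices of the others, closing a road can make everybody faster. This is the paradox of \citet{braess}. Detecting it for given latency functions is NP-hard \citep{roughgarden}. Moreover, latencies and demands change much more often than the network does. Roughgarden therefore asked which networks are \emph{vulnerable}, that is, exhibit the paradox for at least one choice of demand and latencies. We call the other networks \emph{immune}.

The answer depends only on the \emph{core} of the network, which is the union of its simple origin-destination paths. A network is immune exactly when its core is series-parallel. This was proved by \citet{milchtaich} for undirected networks and by \citet{cdh} for directed ones. Equivalently, the network contains no subdivision of the four-vertex Wheatstone network of Braess's example \citep{cgs18,cgs19}.

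In an undirected or acyclic network, the core is easily found in linear time, and it can then be tested in linear time \citep{vtl}. A network with both one-way and two-way roads is of neither kind. In general directed graphs, even deciding whether one given arc belongs to the core is NP-complete, by the hardness of the two disjoint paths problem \citep{fhw}. A recognition algorithm must thus test a property of a subgraph that it cannot always compute.

\subsection{Existing recognition algorithms}

\citet{cgs19} gave the first polynomial algorithm for directed networks, with running time $O(nm^2)$. \citet{ms} improved this to $O(m^2)$, and obtained $O(km^2)$ for $k$ origin-destination pairs. Recently, \citet{fgsinc,fgsdec} gave algorithms that update the answer under arc insertions and under arc deletions. To our knowledge, no subquadratic algorithm for the static problem was known.

\subsection{Contributions}

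We show that vulnerability can be decided deterministically in $O(m\log n)$ time, with a certificate for either answer. For an immune network the algorithm also computes the core.

Our series-parallel test uses a definition and a lemma from the framework of \citet{sena} for superbubbles, snarls and ultrabubbles. Their key idea is to answer a question about directed paths on the SPQR tree of the underlying \emph{undirected} graph. A piece that is cut off by two vertices, is acyclic, and has no inner source or sink can be replaced by one arc. Each tree node thus gets a \emph{directed skeleton}, and the question is analyzed separately for S-, P- and R-nodes. In our problem, the directed skeleton of an R-node always contains a Wheatstone graph. If there are only S- and P-nodes, two traversals of the tree allow us to test all remaining detours at once.

The difficulty is to choose the graph whose SPQR tree is built. Take a path $v_1,\dots,v_n$ from the origin to the destination, and add all arcs $v_jv_i$ with $j>i$. This network has a single route, yet its underlying graph is complete and has no separator. We therefore work with a \emph{saturated} acyclic subnetwork, which stands in for the core. Unlike the core, it can be computed in $O(m\log n)$ time in every network. This is our main technical step.

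Several of our tools are classical. The link between Wheatstone graphs and series-parallel graphs goes back to \citet{duffin}. Its form for acyclic digraphs, and the encoding of series-parallel reachability by two linear orders, appear in \citet{vtl}. We reprove the versions that we need. Running two searches in alternation and paying only for the smaller side is a technique of \citet{es}. The strategy of either finding the core or stopping at an obstruction is shared with \citet{cgs19} and \citet{ms}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the terminology and states the known results that we use. Section~\ref{sec:overview} presents our theorems and the ideas behind them. The recognition algorithm is developed in Section~\ref{sec:vuln}. Section~\ref{sec:links} determines which arcs can be added to an immune network.

\section{Preliminaries}
\label{sec:prelim}

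\subsection{Networks and routes}

Digraphs may have parallel arcs. We discard loops and isolated vertices, so that $n=O(m)$. Paths are directed and do not repeat vertices. A \emph{network} is a digraph $G$ with distinct vertices $s$ and $t$ such that $s$ reaches $t$. A \emph{route} is an $s$-$t$ path, and the \emph{core} is the union of all routes.

A \emph{two-terminal dag} is an acyclic digraph with at least one arc, exactly one source and exactly one sink. Its other vertices are \emph{interior}. Every vertex and every arc of such a digraph lies on a path from the source to the sink. An \emph{acyclic subnetwork} of $G$ is a subgraph $H$ that is a two-terminal dag with source $s$ and sink $t$. Every acyclic subnetwork is contained in the core. We write $x<_H y$ if $x\ne y$ and $x$ reaches $y$ in $H$.

\subsection{Series-parallel graphs and vulnerability}

The \emph{series composition} of two disjoint two-terminal dags identifies the sink of the first with the source of the second. Their \emph{parallel composition} identifies the two sources and the two sinks. A two-terminal dag is \emph{series-parallel} if it can be built from single arcs by these operations.

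A \emph{Wheatstone graph on $(a,u,v,b)$}, for four distinct vertices $a,u,v,b$, is the union of five paths
\[
a\text{-}u,\qquad a\text{-}v,\qquad u\text{-}v,\qquad u\text{-}b,\qquad v\text{-}b
\]
such that no inner vertex of one path lies on another. A \emph{Wheatstone subnetwork} of $G$ consists of a Wheatstone graph, an $s$-$a$ path and a $b$-$t$ path. The last two paths may have length zero, are disjoint from each other, and meet the Wheatstone graph only in $a$ and in $b$, respectively.

\begin{observation}\label{obs:extend}
A Wheatstone graph contained in an acyclic subnetwork $H$ can be extended to a Wheatstone subnetwork in linear time.
\end{observation}
\begin{proof}
In a topological order of $H$, the first vertex of the Wheatstone graph is $a$ and the last is $b$. Hence any $s$-$a$ path and any $b$-$t$ path of $H$ will do.
\end{proof}

Suppose that a positive demand is spread over the routes, and that the latency of each arc is a nonnegative, continuous, nondecreasing function of its load. In a \emph{Wardrop equilibrium}, every used route has minimum total latency. This minimum is the same in all equilibria. The network is \emph{vulnerable} if, for some demand and some latency functions, deleting some arcs (while keeping a route) strictly lowers the equilibrium latency. We use this definition only through the following theorem.

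\begin{theorem}[\citealp{cdh,cgs18,cgs19}]\label{thm:known}
For a network $G$ the following are equivalent: (i) $G$ is vulnerable; (ii) the core of $G$ is not a series-parallel dag; (iii) $G$ has a Wheatstone subnetwork.
\end{theorem}

It is convenient to \emph{pad} the input. We add a new origin with one arc to the old origin, and a new destination with one arc from the old destination. The routes and Wheatstone subnetworks of the two networks correspond, so vulnerability is unchanged. Our algorithms work on the padded network. Thus every route has at least three arcs, and all input vertices differ from $s$ and $t$.

\subsection{SPQR trees}

Let $H$ be an acyclic subnetwork. Forget the directions of its arcs and add an extra edge $\{s,t\}$. Every other edge lies on a cycle with the extra edge, so the resulting multigraph is 2-connected. By \emph{the SPQR tree of $H$} we mean the SPQR tree of this multigraph, without Q-nodes. It has linear size and can be built in linear time \citep{ht,dbt,gm}. We recall its standard properties.

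Each node $\mu$ has a multigraph $\skel(\mu)$ on a subset of $V(H)$. This is a cycle (S-node), a bundle of at least three parallel edges (P-node), or a simple 3-connected graph on at least four vertices (R-node). No two S-nodes are adjacent, and no two P-nodes are adjacent. Every edge of the multigraph is a \emph{real} edge of exactly one skeleton. The other skeleton edges are \emph{virtual}. They come in pairs with the same ends, one pair for each tree edge.

We root the tree at the node containing the extra edge, and call that edge the \emph{reference edge} of the root. The reference edge of any other node is the virtual edge that leads to its parent. The ends of the reference edge are the \emph{poles} of the node. Let $H_\mu$ be the subgraph formed by the arcs of $H$ that are real edges of $\mu$ or of its descendants. For a non-reference edge $e$ of $\skel(\mu)$, the digraph $\expansion(e)$ is the arc $e$ itself if $e$ is real, and is $H_\nu$ if $e$ leads to the child $\nu$. The following hold.
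\begin{enumerate}[nosep,label=(T\arabic*)]
\item $H_\mu$ is the arc-disjoint union of the expansions of the non-reference edges of $\skel(\mu)$. For the root, $H_\mu=H$.
\item For such an edge $e$, the digraph $\expansion(e)$ is weakly connected and contains both ends of $e$. Each of its other vertices lies outside $V(\skel(\mu))\cup\{s,t\}$, and all arcs of $H$ at that vertex belong to $\expansion(e)$.
\end{enumerate}

\section{Overview of our results and techniques}
\label{sec:overview}

\subsection{Saturated subnetworks}

The rest of the network interacts with an acyclic subnetwork through detours, which we call ears.

\begin{definition}[Ears and saturation]
Let $H$ be an acyclic subnetwork of $G$. An \emph{ear} of $H$ is a path of $G$ between distinct vertices of $H$ that has no arc and no inner vertex in $H$. An ear from $x$ to $y$ is \emph{forward} if $x<_H y$, \emph{backward} if $y<_H x$, and \emph{transversal} otherwise. We call $H$ \emph{saturated} if it has no forward ear.
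\end{definition}

One can saturate a route by adding forward ears one at a time, but each search for an ear may scan most of the graph. Instead, we refine an ordered partition of $V(G)$ in which every arc towards a later part is already known to lie on a route. A part is split by a forward search and a backward search that run at the same speed. When either search ends, every arc that crosses the new cut forwards joins the two search forests, and hence lies on a route as well. The split costs only as much as its lighter side.

\begin{theorem}\label{thm:saturate}
A saturated acyclic subnetwork of any network can be computed in time $O(m\log n)$.
\end{theorem}

\subsection{Vulnerability}

We next build the SPQR tree of a saturated subnetwork $H$. An R-node yields a Wheatstone graph. Without R-nodes, $H$ is series-parallel. A transversal ear then connects two branches of a P-node, which again yields a Wheatstone graph. In the remaining case all ears are backward, and we show that no route can use any of them. Then $H$ is the core.

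There can be quadratically many pairs of vertices joined by ears. However, the tree describes $<_H$ as the intersection of two linear orders, and one sweep over $G$ tests all ears against one linear order.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that decides in time $O(m\log n)$ whether a network is vulnerable. If it is, the algorithm returns a Wheatstone subnetwork. Otherwise it returns the core with a series-parallel decomposition.
\end{theorem}

All steps other than Theorem~\ref{thm:saturate} take linear time. We do not know whether the logarithmic factor can be removed.

\subsection{Safe links}

Let $G$ be immune. A \emph{link} is a new arc $uv$ between distinct input vertices, and it is \emph{safe} if $G+uv$ is immune. The SPQR tree is a linear-size representation of all safe links with both ends in the core.

\begin{theorem}\label{thm:links}
An immune network can be preprocessed in time $O(m\log n)$ into a table of size $O(n)$ that decides in constant time whether a link between two core vertices is safe.
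\end{theorem}

Extending this to all links would give a near-linear algorithm for finding triangles.

\begin{theorem}\label{thm:hard}
Let $\varepsilon\ge0$. Suppose that immune acyclic networks can be preprocessed in time $O(m^{1+\varepsilon})$ so that the safety of any link is decided in time $O(m^\varepsilon)$. Then triangles in undirected graphs with $M$ edges can be detected in time $O(M^{1+\varepsilon})$.
\end{theorem}

For comparison, the exponent of the triangle algorithm of \citet{ayz} is $2\omega/(\omega+1)\ge4/3$, where $\omega$ is the exponent of matrix multiplication.

\section{Vulnerability}
\label{sec:vuln}

\subsection{Setup}

We begin with the criterion by which we recognize the core.

\begin{lemma}[Backward ears]\label{lem:backward}
Let $H$ be a series-parallel acyclic subnetwork of $G$. If every ear of $H$ is backward, then $H$ is the core of $G$.
\end{lemma}
\begin{proof}
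Let $K$ be a series-parallel dag with source $p$ and sink $q$. A \emph{traversal} of $K$ is a sequence $p=x_0,x_1,\dots,x_r=q$ of distinct vertices of $K$ such that, for each $i$, either $K$ has an arc $x_{i-1}x_i$ or $x_i<_K x_{i-1}$. A step of the second kind is a \emph{jump}. We show by induction on $K$ that no traversal has a jump. This is clear if $r=1$, and in particular if $K$ is one arc. So let $r\ge2$, and let $K$ be a composition of $K_1$ and $K_2$. On $V(K_j)$, the order $<_K$ agrees with $<_{K_j}$.

\textbf{Series composition.} Let $c$ be the sink of $K_1$ and the source of $K_2$. Every step that starts in $V(K_1)\setminus\{c\}$ ends in $V(K_1)$. Hence, from any vertex of $V(K_1)\setminus\{c\}$, the traversal has to visit $c$ before it can reach $q$. It visits $c$ only once, so it stays in $K_1$ up to $c$ and in $K_2$ from $c$ on. The two parts are traversals of $K_1$ and $K_2$, and have no jumps by induction.

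\textbf{Parallel composition.} The vertices $x_1,\dots,x_{r-1}$ are interior, and consecutive ones are comparable. An interior vertex of $K_1$ is incomparable with every interior vertex of $K_2$. Hence they all lie in the same $K_j$. The sequence is then a traversal of $K_j$, and has no jump by induction.

Now cut a route of $G$ at all of its vertices that lie in $H$. Each piece is an arc of $H$ or an ear. All ears are backward, so the cut points form a traversal of $H$ in which every ear gives a jump. The route therefore uses no ear, and lies in $H$. Thus the core is contained in $H$. The other inclusion holds for every acyclic subnetwork.
\end{proof}

The algorithm has three phases.
\begin{itemize}[nosep]
\item \emph{Phase 1.} Compute a saturated acyclic subnetwork $H$.
\item \emph{Phase 2.} Build the SPQR tree of $H$, and stop if it has an R-node.
\item \emph{Phase 3.} Use the tree to test whether all ears of $H$ are backward.
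\end{itemize}

\subsection{Algorithm -- Phase 1}

We maintain an ordered partition of $V(G)$ into \emph{cells}. Some vertices are \emph{marked}, and each cell keeps its marked vertices in a nonempty list. Concatenating the lists in the order of the cells gives a linear order of all marked vertices. We maintain two invariants.
\begin{enumerate}[nosep,label=(I\arabic*)]
\item The first marked vertex is $s$ and the last is $t$. Every marked vertex other than $s$ has an arc from an earlier marked vertex. Every marked vertex other than $t$ has an arc to a later marked vertex.
\item Every arc from a cell to a later cell has both ends marked.
\end{enumerate}
Initially there is one cell, and its list consists of the vertices of an arbitrary route, in their order on the route. Both invariants hold. We then split cells until each has exactly one marked vertex.

\paragraph{Splitting a cell.}
Let $X$ be a cell with list $z_1,\dots,z_r$, where $r\ge2$. We grow two disjoint subsets of $X$, starting from $A=\{z_1\}$ and $B=\{z_2,\dots,z_r\}$.
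\begin{itemize}[nosep]
\item The \emph{forward search} takes the vertices $a\in A$ one by one and scans their outgoing arcs $ab$. If $b\in X\setminus(A\cup B)$, it adds $b$ to $A$ with parent $a$.
\item The \emph{backward search} takes the vertices $b\in B$ one by one and scans their incoming arcs $ab$. If $a\in X\setminus(A\cup B)$, it adds $a$ to $B$ with parent $b$.
\end{itemize}
A \emph{step} of a search takes one vertex or scans one arc. A search is \emph{finished} when it has taken all vertices of its set and scanned all their outgoing, respectively incoming, arcs. Algorithm~\ref{alg:split} describes the split.

\begin{algorithm}[ht]
\small
\caption{$\mathsf{Split}(X)$}\label{alg:split}
\KwIn{A cell $X$ with list $z_1,\dots,z_r$, where $r\ge2$}
$A\gets\{z_1\}$, $B\gets\{z_2,\dots,z_r\}$\;
Alternate single steps of the two searches until one of them is finished\;
\eIf{the forward search is finished}{
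  $X'\gets A$, $X''\gets X\setminus A$\;
}{
  $X'\gets X\setminus B$, $X''\gets B$\;
}
Give $X'$ the list $z_1$, and give $X''$ the list $z_2,\dots,z_r$\;
\For{each arc $ab$ from $X'$ to $X''$}{
  Starting at $a$, follow parents until a marked vertex is met; mark the unmarked vertices passed, and append them to the list of $X'$, parents first\;
  Starting at $b$, follow parents until a marked vertex is met; mark the unmarked vertices passed, and prepend them to the list of $X''$, parents last\;
}
Replace $X$ by the two consecutive cells $X',X''$\;
\end{algorithm}

Give each vertex the weight $w(v)=1+\deg^+_G(v)+\deg^-_G(v)$, and let $w(Y)=\sum_{v\in Y}w(v)$.

\begin{lemma}[Splitting]\label{lem:split}
Algorithm~\ref{alg:split} is well defined, preserves (I1) and (I2), and can be implemented in time $O(\min\{w(X'),w(X'')\})$.
\end{lemma}
\begin{proof}
In both branches, $A\subseteq X'$ and $B\subseteq X''$. Call an arc from $X'$ to $X''$ \emph{crossing}. We claim that every crossing arc $ab$ has $a\in A$ and $b\in B$, and was scanned by the finished search. If the forward search is finished, then $a\in X'=A$, so $ab$ was scanned. The vertex $b$ lies in $X$ but was not added to $A$, so it was already in $B$. The other case is symmetric. Hence the parents of $a$ lead to $z_1$ within $A$, and the parents of $b$ lead to one of $z_2,\dots,z_r$ within $B$. The loop is thus well defined.

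\textbf{(Invariants.)} The previously marked vertices keep their relative order, and all newly marked vertices are placed between $z_1$ and $z_2$. So it suffices to check (I1) for the new ones. Let $v\in A$ be newly marked. Its parent is marked, precedes $v$, and has an arc to $v$. Moreover, $v$ is either the tail of a crossing arc or the parent of a newly marked vertex. In both cases it has an arc to a later marked vertex. The argument for $B$ is symmetric.

For (I2), the only arcs that newly go from a cell to a later cell are the crossing arcs. The loop marks both of their ends.

\textbf{(Running time.)} Each vertex stores the identifier of its cell, and each cell stores only its linked list of marked vertices. The initial set $B$ is not built explicitly. Its members are recognized as the marked vertices of $X$ other than $z_1$, and the backward search reads them from the list when it needs them. Vertices added to $A$ or $B$ are flagged and queued. The searches use the adjacency lists of $G$, and an arc whose other end is outside $X$ costs one step like any other. So the initialization and each step take constant time.

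The forward search makes at most $w(A)\le w(X')$ steps, and the backward search at most $w(B)\le w(X'')$ steps. The two counts differ by at most one. Their sum $\tau$ therefore satisfies
\[
\tau\le 2\min\{w(X'),w(X'')\}+1 .
\]
The finished search has enumerated one of the two new cells. We give the vertices of that cell a new identifier, and let the other cell keep the old one. The crossing arcs are found among the scanned arcs. Every flagged or newly marked vertex was added by a step. Hence relabeling, marking, updating the lists and clearing the flags take $O(\tau)$ time in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saturate}]
We keep the cells in a linked list, and those with at least two marked vertices also on a stack. After at most $n-1$ splits, every cell has exactly one marked vertex. Let $H$ consist of the marked vertices and of all arcs that go from a cell to a later cell. By (I2), this is a subgraph of $G$. The order of the cells is a topological order of $H$, and by (I1) its only source is $s$ and its only sink is $t$.

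No arc outside $H$ goes to a later cell. Hence, for an ear from $x$ to $y$, the cell of $y$ is not later than the cell of $x$. This excludes $x<_H y$, so $H$ is saturated.

Charge each split to the vertices $v$ of its lighter side, $O(w(v))$ to each. Let $W=w(V(G))=n+2m$. Whenever $v$ is charged, the weight of its cell drops by a factor of at least two. So $v$ is charged at most $\log_2(W/w(v))$ times. By concavity of the logarithm,
\[
\sum_{v}w(v)\log_2\frac{W}{w(v)}\le W\log_2 n .
\]
Finding the initial route and extracting $H$ take $O(m)$ time. The total is $O(m\log n)$.
\end{proof}

\subsection{Algorithm -- Phase 2}

Let $T$ be the SPQR tree of $H$. The first assertion below is the lemma of \citet{sena} on the orientation at the poles of an acyclic component, in the form that we need. The directed skeleton is also theirs, except that we leave out the reference edge.

\begin{lemma}[Directed skeletons]\label{lem:skeleton}
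Let $\mu$ be a node of $T$. For every non-reference edge $e$ of $\skel(\mu)$, the digraph $\expansion(e)$ is a two-terminal dag whose terminals are the ends of $e$. Let $\dirskel(\mu)$ consist of these edges, each directed from the source to the sink of its expansion. Then $\dirskel(\mu)$ is a two-terminal dag with the same source and sink as $H_\mu$, namely the poles of $\mu$.
\end{lemma}
\begin{proof}
Being acyclic, $\expansion(e)$ has a source and a sink. It has no isolated vertex, so no vertex is both. By (T2), every vertex other than the ends of $e$ differs from $s$ and $t$ and keeps all of its arcs, so it is neither a source nor a sink. Hence one end of $e$ is the unique source and the other is the unique sink. In particular, each $H_\mu$ is a two-terminal dag whose terminals are the poles of $\mu$; for the root this holds since $H_\mu=H$.

A cycle of $\dirskel(\mu)$ would expand to a closed walk in $H$, so there is none. By (T1) and (T2), a skeleton vertex has an incoming arc in $H_\mu$ exactly when it is the sink of one of the expansions, that is, when it has an incoming arc in $\dirskel(\mu)$. The same holds for outgoing arcs.
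\end{proof}

\begin{proposition}[Vulnerability and R-nodes]\label{prop:R}
If $T$ has an R-node, then a Wheatstone subnetwork of $G$ can be found in linear time.
\end{proposition}
\begin{proof}
Let $D$ be the directed skeleton of an R-node, with source $p$ and sink $q$. Since the skeleton is simple and 3-connected, $D$ has no parallel arcs, its interior vertices have degree at least three, and $q$ has in-degree at least two. Fix a topological order of $D$, and let $v$ be the first vertex of in-degree at least two. The vertices before $v$ induce an out-tree rooted at $p$.

Let $u$ be the last in-neighbor of $v$, and let $u'$ be another in-neighbor. Let $a$ be the lowest common ancestor of $u$ and $u'$ in the out-tree. As $u'$ precedes $u$, we have $u\ne a$ and $u\ne p$. So $u$ is an interior vertex of in-degree one, and it has an out-neighbor $z\ne v$.

Extend the arc $uz$ to a $u$-$q$ path $P$. The vertices of $P$ after $u$ come later than $u$, so none of them is an in-neighbor of $v$. Hence $P$ avoids $v$. Follow any $v$-$q$ path until it first meets $P$, say at $b$, and call this part $Q$. Consider the five paths
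\begin{enumerate}[nosep]
\item the tree path from $a$ to $u$,
\item the tree path from $a$ to $u'$, followed by the arc $u'v$,
\item the arc $uv$,
\item the part of $P$ from $u$ to $b$, and
\item the path $Q$ from $v$ to $b$.
\end{enumerate}
The two tree paths share only $a$, and none of their vertices is later than $u$. The last two paths share only $b$, and all of their vertices other than $u$ are later than $u$. So the five paths form a Wheatstone graph on $(a,u,v,b)$ in $D$.

Replace each of its arcs by a source-sink path of the corresponding expansion. By (T1) and (T2), this gives a Wheatstone graph in $H$, and Observation~\ref{obs:extend} applies. The expansions are arc-disjoint, so the construction takes linear time.
\end{proof}

\begin{proposition}[S- and P-nodes]\label{prop:SP}
If $T$ has no R-node, then $H$ is series-parallel and $T$ gives a decomposition of it.
\end{proposition}
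\begin{proof}
By Lemma~\ref{lem:skeleton}, the directed skeleton of an S-node $\mu$ is a path, so $H_\mu$ is the series composition of the expansions along this path. The directed skeleton of a P-node $\mu$ is a bundle of arcs with the same direction, so $H_\mu$ is the parallel composition of their expansions. The claim follows by induction from the leaves.
\end{proof}

\subsection{Algorithm -- Phase 3}

From now on $T$ has no R-node. Let $x\in V(H)\setminus\{s,t\}$. By (T1) and (T2), the nodes $\mu$ for which $x$ is interior to $H_\mu$ form a path that starts at the root. Let $\home(x)$ be its last node. Then $x$ is a skeleton vertex of $\home(x)$ that is not a pole, so $\home(x)$ is an S-node.

For $i\in\{1,2\}$, we list the interior vertices of each $H_\mu$ in a sequence $L_i(\mu)$. Let $L_i(e)$ be empty for a real edge $e$, and let $L_i(e)=L_i(\nu)$ if $e$ leads to the child $\nu$.
\begin{itemize}
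\item If $\mu$ is an S-node whose directed skeleton is the path $c_0,e_1,c_1,\dots,e_k,c_k$, then
\[
L_i(\mu)=L_i(e_1),\,c_1,\,L_i(e_2),\,\dots,\,c_{k-1},\,L_i(e_k).
\]
\item If $\mu$ is a P-node with non-reference edges $e_1,\dots,e_k$, then
\[
L_1(\mu)=L_1(e_1),\dots,L_1(e_k),\qquad L_2(\mu)=L_2(e_k),\dots,L_2(e_1).
\]
\end{itemize}
Let $r_i(x)$ be the position of $x$ in the sequence $s,L_i(\mathrm{root}),t$. Two depth-first traversals of $T$ compute $r_1$, $r_2$ and all homes in linear time.

\begin{lemma}[Two orders, cf.\ \citealp{vtl}]\label{lem:orders}
Let $x,y$ be distinct vertices of $H$. Then $x<_H y$ if and only if $r_1(x)<r_1(y)$ and $r_2(x)<r_2(y)$. If $x,y\notin\{s,t\}$, then they are incomparable if and only if the lowest common ancestor of their homes is a P-node. In that case they are interior to the expansions of two different edges of this node.
\end{lemma}
\begin{proof}
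The first claim is clear if $x$ or $y$ is in $\{s,t\}$. Otherwise let $\mu$ be the lowest common ancestor of their homes. Both vertices are interior to $H_\mu$, but they are not interior to the expansion of the same edge of $\mu$.

If $\mu$ is an S-node, then the vertex that comes first in the series composition reaches the other, and precedes it in both sequences.

If $\mu$ is a P-node, then $x$ and $y$ are interior to different expansions, and the two sequences order them differently. By (T2), a path from $x$ to $y$ would have to pass through the sink of $H_\mu$. Since $y$ reaches this sink, $H$ would have a cycle. By symmetry there is no path from $y$ to $x$ either.
\end{proof}

\begin{proposition}[Vulnerability and P-nodes]\label{prop:P}
Given a transversal ear of $H$, a Wheatstone subnetwork of $G$ can be found in linear time.
\end{proposition}
\begin{proof}
Let the ear $Q$ go from $x$ to $y$. These vertices are incomparable, so neither is $s$ or $t$. Let $\mu$ be the P-node given by Lemma~\ref{lem:orders}, and let $a$ and $b$ be the source and the sink of $H_\mu$. Take an $a$-$b$ path through $x$ in the expansion containing $x$, and an $a$-$b$ path through $y$ in the expansion containing $y$. With $Q$, they form a Wheatstone graph on $(a,x,y,b)$. Since $y$ does not reach $x$ in $H$, the digraph $H\cup Q$ is an acyclic subnetwork, and Observation~\ref{obs:extend} applies.
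\end{proof}

\begin{lemma}[Testing all ears at once]\label{lem:sweep}
In linear time we can find an ear of $H$ that is not backward, or conclude that there is none.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:orders}, an ear from $x$ to $y$ fails to be backward exactly when $r_i(x)<r_i(y)$ for some $i\in\{1,2\}$. We make one sweep for each $i$.

The sweep processes the vertices $x\in V(H)$ by increasing $r_i$. From $x$ it runs a search along the arcs outside $H$, which enters only those vertices outside $H$ that have not yet been visited in this sweep. Suppose that this search scans an arc into a vertex $y\in V(H)$ with $r_i(y)>r_i(x)$. Then its search tree and this arc give an ear from $x$ to $y$ that is not backward, and we return it. Each arc is scanned at most once per sweep.

Conversely, let $Q$ be an ear from $x$ to $y$ with $r_i(x)<r_i(y)$, and suppose that sweep $i$ processes $x$ without having returned. At that moment, all arcs outside $H$ that leave $x$ or a visited vertex have been scanned. By induction along $Q$, all inner vertices of $Q$ have been visited and its last arc has been scanned. This happened in the search from some $x'$ with $r_i(x')\le r_i(x)<r_i(y)$. That search would have returned an ear, a contradiction.
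\end{proof}

\subsection{The recognition algorithm}

\begin{algorithm}[ht]
\small
\caption{Recognition of vulnerable networks}\label{alg:main}
\KwIn{A padded network $G$}
$H\gets$ a saturated acyclic subnetwork of $G$\tcp*{Phase 1}
$T\gets$ the SPQR tree of $H$\tcp*{Phase 2}
\If{$T$ has an R-node}{
  \Return ``vulnerable'' and the subnetwork of Proposition~\ref{prop:R}\;
}
Compute $r_1$ and $r_2$, and run the two sweeps of Lemma~\ref{lem:sweep}\tcp*{Phase 3}
\If{a sweep returns an ear}{
  \Return ``vulnerable'' and the subnetwork of Proposition~\ref{prop:P}\;
}
\Return ``immune'', $H$ and $T$\;
\end{algorithm}

\paragraph{Correctness and running time.}
We can now show that Algorithm~\ref{alg:main} has the properties claimed.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{(Completeness.)} Suppose that the algorithm answers ``immune''. Then $H$ is series-parallel by Proposition~\ref{prop:SP}, and all of its ears are backward by Lemma~\ref{lem:sweep}. By Lemma~\ref{lem:backward}, $H$ is the core, so $G$ is immune by Theorem~\ref{thm:known}. Thus every vulnerable network is reported as vulnerable.

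\textbf{(Soundness.)} If $T$ has an R-node, Proposition~\ref{prop:R} gives a Wheatstone subnetwork. If a sweep returns an ear, then this ear is not backward. It is not forward either, because $H$ is saturated. So it is transversal, and Proposition~\ref{prop:P} gives a Wheatstone subnetwork. In both cases $G$ is vulnerable by Theorem~\ref{thm:known}. For either answer, deleting the two padding arcs gives the certificate for the original input.

\textbf{(Running time.)} Phase 1 takes $O(m\log n)$ time by Theorem~\ref{thm:saturate}. The tree, the two orders, the sweeps and the certificate take $O(m)$ time.
\end{proof}

We record two consequences. The first concerns several origin-destination pairs. A \emph{block} of a core is the arc set of a block of its underlying undirected multigraph. The two conditions below are the series-parallel and coincidence conditions that \citet{cdh} use to characterize immunity for several commodities.

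\begin{corollary}
Given a digraph and $k$ origin-destination pairs, we can decide in time $O(km\log n)$ whether all $k$ cores are series-parallel and any two of their blocks are equal or disjoint.
\end{corollary}
\begin{proof}
Run Algorithm~\ref{alg:main} for each pair. If all cores are series-parallel, compute their blocks and process them one by one. If no arc of the current block has a label, give all of its arcs a new label and record their number. Otherwise, check that all of its arcs have the same label and that their number is the recorded one. This takes $O(km)$ time.
\end{proof}

\begin{corollary}
Given in advance a sequence of arc insertions, or a sequence of arc deletions, involving $m$ arcs in total, we can determine which of the intermediate networks are vulnerable in time $O(m\log n\log m)$.
\end{corollary}
\begin{proof}
Here $m$ includes the initial arcs, and a digraph without a route counts as immune. Adding arcs preserves a Wheatstone subnetwork, so the answer changes at most once along the sequence. Binary search finds the change.
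\end{proof}

This corollary needs the whole sequence beforehand, so it does not replace the dynamic algorithms of \citet{fgsinc,fgsdec}.

\section{Safe links}
\label{sec:links}

\subsection{Setup}

Let $G$ be immune, and let $H$ and $T$ be the output of Algorithm~\ref{alg:main}. Then $H$ is the core, $T$ has no R-node, and all ears of $H$ are backward. Because of the padding, every input vertex in the core has a home. By the \emph{source} and the \emph{sink} of a node $\mu$ we mean those of $H_\mu$.

\subsection{Links inside the core}

\begin{proposition}[Safe links and S-nodes]\label{prop:links}
A link $uv$ with $u,v\in V(H)$ is safe if and only if either $v<_H u$, or $u<_H v$ and at least one of the following holds:
\begin{enumerate}[nosep,label=(\alph*)]
\item $\home(u)=\home(v)$;
\item $v$ is the sink of $\home(u)$;
\item $u$ is the source of $\home(v)$.
\end{enumerate}
\end{proposition}
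\begin{proof}
The ears of $H$ in $G+uv$ are its ears in $G$ and the new arc. If $v<_H u$, they are all backward, so the link is safe by Lemma~\ref{lem:backward}. If $u$ and $v$ are incomparable, the new arc is a transversal ear, so the link is not safe by Proposition~\ref{prop:P}. Assume now that $u<_H v$. Then $H'=H+uv$ is an acyclic subnetwork of $G+uv$. It has the same reachability order as $H$, and all of its ears are backward.

$(\Leftarrow)$ Each of (a), (b) and (c) places $u$ and $v$ on the directed skeleton of one S-node, with $u$ before $v$. The new arc is parallel to the series composition of the expansions between them. So $H'$ is series-parallel, and it is the core of $G+uv$ by Lemma~\ref{lem:backward}.

$(\Rightarrow)$ Suppose that (a), (b) and (c) all fail. Let $\mu$ be the lowest common ancestor of the two homes, which is an S-node by Lemma~\ref{lem:orders}. One of the homes differs from $\mu$. The two cases are exchanged by reversing all arcs, so assume $\home(u)\ne\mu$.

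The parent $\nu$ of $\home(u)$ is a P-node, since no two S-nodes are adjacent. Hence $\nu$ is a proper descendant of $\mu$, and $v$ is not interior to $H_\nu$. Let $a$ and $b$ be the source and the sink of $\nu$, which are also those of $\home(u)$. A $u$-$v$ path of $H$ leaves the interior of $H_\nu$ through $b$. Since (b) fails, $b<_H v$.

Take an $a$-$b$ path through $u$ in $H_{\home(u)}$, an $a$-$b$ path in the expansion of another non-reference edge of $\nu$, a $b$-$v$ path in $H$, and the new arc $uv$. As $H$ is acyclic, the $b$-$v$ path meets $H_\nu$ only in $b$. So we have a Wheatstone graph on $(a,u,b,v)$ in $H'$. By Observation~\ref{obs:extend}, the link is not safe.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
For each input vertex $x$ in the core, store $r_1(x)$, $r_2(x)$, $\home(x)$, and the source and the sink of $\home(x)$. By Lemma~\ref{lem:orders}, the condition of Proposition~\ref{prop:links} then amounts to a constant number of comparisons.
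\end{proof}

\subsection{Hardness for arbitrary links}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $F$ be a simple undirected graph with $M$ edges and no isolated vertex. We build an acyclic network $G$ with vertices $s$ and $t$, two vertices $x'$ and $x''$ for each $x\in V(F)$, and a vertex $z_e$ for each $e\in E(F)$. Its arcs are
\begin{itemize}[nosep]
\item $st$;
\item $sx'$ and $sx''$ for each $x\in V(F)$; and
\item $x'y''$, $y'x''$, $x''z_e$ and $y''z_e$ for each edge $e=\{x,y\}$ of $F$.
\end{itemize}
There are $O(M)$ arcs. The only route is $st$, so $G$ is immune. We claim that, for $e=\{x,y\}$, the link $z_et$ is safe if and only if $e$ lies in no triangle of $F$.

Suppose that $x$ and $y$ have a common neighbor $c$. The arcs $sc'$, $sx''$, $c'x''$ and $x''z_e$, together with the path $c'y''z_e$, form a Wheatstone graph on $(s,c',x'',z_e)$. The link extends it to a Wheatstone subnetwork.

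Suppose that they have no common neighbor. The $s$-$x''$ paths are the arc $sx''$ and the paths $sc'x''$ for the neighbors $c$ of $x$. They form a series-parallel dag $K_x$, and we define $K_y$ in the same way. These two dags share only $s$. Hence $K_x+x''z_e$ and $K_y+y''z_e$ are composed in parallel. The core of $G+z_et$ is obtained from their union by adding $z_et$ in series and then $st$ in parallel. It is series-parallel, so the link is safe.

Thus one preprocessing and $M$ queries decide whether $F$ has a triangle, in total time $O(M^{1+\varepsilon})$.
\end{proof}

\end{document}
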